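\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\mut}{Mut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Linear maximal green sequences]{Linear maximal green sequences for skew-symmetrizable matrices of finite mutation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mills determined which quivers of finite mutation type have a maximal green sequence. We extend this classification to all skew-symmetrizable matrices: an indecomposable matrix of finite mutation type has a maximal green sequence unless it comes from a once-punctured closed orbifold or is of type $\mathbb{X}_7$. Moreover, the sequence can be chosen to be linear, that is, induced by a central charge, and the imaginary part of the central charge can be prescribed arbitrarily. We also show that these are exactly the indecomposable mutation classes in which every matrix has a maximal green sequence.
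\end{abstract}

\maketitle

\section{Introduction}\label{sec:in}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ}, is built from a skew-symmetrizable integer matrix $B$ by repeated mutation. Skew-symmetric matrices correspond to quivers. We write $\mut(B)$ for the mutation class of $B$, and say that $B$ has finite mutation type if this class is finite. Felikson, Shapiro and Tumarkin \cite{FST1,FST2,FST3} showed that, apart from rank at most two and eighteen exceptional types, the indecomposable matrices of finite mutation type come from triangulated orbifolds. Throughout, surfaces count as orbifolds.

Maximal green sequences are special sequences of mutations, which Keller \cite{Keller} introduced to compute Donaldson--Thomas invariants. The motivating examples come from central charges with finitely many stable objects, called finite chambers in physics \cite{Alim}. Such sequences are called linear, because they are traced out by a straight line in the $g$-vector fan. The direction of this line is a positive vector $\ell$, the imaginary part of the central charge. Not every maximal green sequence is linear \cite{AI}.

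Mills \cite{Mills} proved that a connected quiver of finite mutation type has a maximal green sequence, except for the quivers of once-punctured closed surfaces and those of type $\mathbb{X}_7$. Our first result removes the hypothesis of skew-symmetry and strengthens the conclusion.

\begin{theorem}[Theorem \ref{thm:class}]\label{thm:main}
Let $B$ be an indecomposable skew-symmetrizable $n\times n$ matrix of finite mutation type. Then $B$ has a maximal green sequence if and only if its diagram is neither
\begin{enumerate}
\item[(A)] the diagram of a triangulation of a closed orbifold with exactly one puncture, nor
\item[(B)] in the mutation class of $\mathbb{X}_7$.
\end{enumerate}
In that case $B$ has a linear maximal green sequence in every direction $\ell\in\R_{>0}^n$.
\end{theorem}

The non-existence statements are known. They are due to Ladkani \cite{Ladkani} for surfaces, to Tsang \cite{Tsang} for orbifolds (see also \cite{Yurikusa}), and to Seven \cite{Seven} for $\mathbb{X}_7$. On the existence side, Tsang constructed a maximal green sequence for one particular triangulation of each closed orbifold with at least two punctures. This does not settle the other triangulations, since Muller \cite{Muller} showed that existence is not preserved by mutation. Alim et al.\ \cite{Alim} constructed finite chambers for particular quivers in many finite mutation classes. To our knowledge, the linearity statement of Theorem \ref{thm:main} is new even for quivers.

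Our second result shows that the range of Theorem \ref{thm:main} contains every indecomposable mutation class for which such a statement could hold.

\begin{theorem}[Theorem \ref{thm:conv}]\label{thm:main2}
For an indecomposable skew-symmetrizable matrix $B$ the following are equivalent.
\begin{enumerate}
\item Every matrix in $\mut(B)$ has a maximal green sequence.
\item Every matrix in $\mut(B)$ has a linear maximal green sequence in every positive direction.
\item $B$ has finite mutation type and is not of type \textup{(A)} or \textup{(B)}.
\end{enumerate}
\end{theorem}

Mills treats surfaces by explicit sequences of flips, and seven exceptional classes by computer. We argue instead by induction on the rank. We find an orthant, other than the positive and the negative one, that is covered by finitely many $g$-vector cones. Such an orthant splits the vertices into two sets, and linear sequences for the two submatrices can be joined across it. The proof does not use the theorem of Mills, and beyond the classification it involves no machine computation.

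Several ingredients have precedents. Studying a $g$-vector fan one orthant at a time is the sign decomposition of Aoki \cite{Aoki}. Our Gluing Lemma extends the concatenation of sequences for triangular extensions, due to Garver and Musiker \cite{GM} and to Cao and Li \cite{CL1}. Sums of coordinates around a puncture are used in \cite{Ladkani,Yurikusa} to confine the fan to a half-space, and Lemma \ref{lem:turn} is a weighted version of such sums. The obstruction used for Theorem \ref{thm:main2} is that of Muller \cite{Muller}; see also \cite{BHIT}.

Sections \ref{sec:mat} and \ref{sec:orb} contain background on exchange matrices and on orbifolds. The Gluing Lemma is proved in Section \ref{sec:glue}. We apply it to orbifolds in Section \ref{sec:constr} and to the exceptional types in Section \ref{sec:exc}. Section \ref{sec:inf} treats infinite mutation classes.

\section{Exchange matrices and maximal green sequences}\label{sec:mat}

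Let $B=(b_{ij})$ be an $n\times n$ integer matrix such that $DB$ is skew-symmetric, where $D=\operatorname{diag}(d_1,\dots,d_n)$ and $d_i>0$. The \textbf{diagram} of $B$ has an arrow $j\to i$ of weight $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$. If $B$ is skew-symmetric, its quiver has $b_{ij}$ such arrows. We call $B$ \textbf{indecomposable} if its diagram is connected. For $I\subset[n]=\{1,\dots,n\}$ let $B_I$ be the principal submatrix on $I$. We put $[a]_+=\max(a,0)$ and $\langle x,y\rangle=\sum_i d_ix_iy_i$.

Each seed $t$ has an exchange matrix $(b^t_{ij})$, \textbf{$c$-vectors} $c_1,\dots,c_n$ and \textbf{$g$-vectors} $g_1,\dots,g_n$. At the initial seed $c_i=g_i=e_i$. The cone spanned by the $g$-vectors of a seed is its \textbf{chamber}. We use the following standard facts.

\begin{theorem}[\cite{GHKK,NZ}]\label{thm:fan}\leavevmode
\begin{enumerate}
\item Every $c$-vector is nonzero, and is either nonnegative or nonpositive. If $\varepsilon$ is the sign of $c_k$, then mutation at $k$ fixes $g_j$ for $j\ne k$, and
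\begin{equation}\label{eq:mut}
c_k'=-c_k,\qquad c_j'=c_j+[\varepsilon b^t_{kj}]_+c_k\quad(j\neq k),\qquad g_k'=-g_k+\sum_i[-\varepsilon b^t_{ik}]_+g_i .
\end{equation}
\item In every seed $\langle g_i,c_j\rangle=d_i\delta_{ij}$ and $d_ib^t_{ij}=\langle c_i,Bc_j\rangle$.
\item Every chamber is contained in a closed orthant.
\item The chambers and their faces form a simplicial fan.
\end{enumerate}
\end{theorem}

Thus a chamber is given by the inequalities $\langle\theta,c_j\rangle\ge0$, and mutation at $k$ crosses the facet orthogonal to $c_k$. By \eqref{eq:mut} the $c$-vectors and the $g$-vectors of a seed are bases of $\Z^n$. In particular the chamber determines them up to order.

We call a $c$-vector \textbf{simple} if it equals $\pm e_j$ for some $j$. If $c_k=\pm e_j$, then $d_k=d_j$. Indeed, by (2) the $j$th row of the matrix of $g$-vectors has the single nonzero entry $\pm d_k/d_j$, and this matrix is unimodular.

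Suppose that we mutate only at vertices of $I$. Then \eqref{eq:mut} shows that $g_j=e_j$ for $j\notin I$. For $i\in I$, the vector $c_i$ is the corresponding $c$-vector of $B_I$ extended by zeros, and $g_i$ restricts to the corresponding $g$-vector of $B_I$.

\begin{definition}
A vertex $k$ of a seed is \textbf{green} if $c_k\ge0$, and \textbf{red} otherwise. A sequence of mutations $(k_1,\dots,k_m)$ from the initial seed is a \textbf{green sequence} if each mutation takes place at a green vertex. It is \textbf{maximal} if all vertices are red at the end, or equivalently if the last chamber is the negative orthant.

Let $\beta_s$ be the $c$-vector at $k_s$ just before the $s$th mutation, and let $\ell\in\R^n_{>0}$. A maximal green sequence is \textbf{linear in direction $\ell$} if for some $x\in\R^n$ the \textbf{slopes}
\[
z_s=\frac{\langle x,\beta_s\rangle}{\langle \ell,\beta_s\rangle}
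\]
satisfy $z_1<z_2<\dots<z_m$. We say that $B$ has \textbf{property (L)} if it has a linear maximal green sequence in every direction $\ell\in\R^n_{>0}$.
\end{definition}

In other words, the central charge $\langle x,\cdot\rangle+\sqrt{-1}\,\langle\ell,\cdot\rangle$ orders the $\beta_s$ by decreasing phase. These are the crossing inequalities of \cite{LL}.

\begin{example}
For the quiver $1\to2\to3\to1$, the sequence $(1,2,3,1)$ is a maximal green sequence with vectors $e_1,\ e_2,\ e_1+e_3,\ e_3$. For $\ell=(1,1,1)$ and $x=(0,1,4)$ the slopes are $0,1,2,4$.
\end{example}

The next lemma shows that the definition has the intended geometric meaning. For its analogue in abelian categories see \cite[Theorem 3.7]{LL}.

\begin{lemma}
For a linear maximal green sequence put $z_0=-\infty$ and $z_{m+1}=\infty$. If $z_s<z<z_{s+1}$, then $x-z\ell$ lies in the interior of the chamber reached after $s$ mutations.
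\end{lemma}
\begin{proof}
For $z_s\le z\le z_{s+1}$ let $y_j(z)=\langle x-z\ell,c_j\rangle$, where $c_j$ is taken after $s$ mutations. Since $\langle x-z_s\ell,\beta_s\rangle=0$, formula \eqref{eq:mut} shows that $y_j$ is well defined and continuous. It vanishes at $z_s$ if $k_s=j$, and its derivative does not increase at $z_s$ if $k_s\ne j$. So $y_j$ is concave on each interval into which the mutations at $j$ divide $\R$. Its derivative is negative while $j$ is green and positive while $j$ is red. Hence $y_j$ decreases to $0$ on the first interval and increases from $0$ on the last. On a bounded interval it is concave, nonconstant and zero at both ends. Thus $y_j$ is positive inside each interval.
\end{proof}

\begin{lemma}\label{lem:diagram}
The existence of a maximal green sequence and property \textup{(L)} depend only on the diagram of $B$.
\end{lemma}
\begin{proof}
The skew-symmetric matrix $D^{1/2}BD^{-1/2}$ is determined by the diagram. So if $B'$ has the same diagram, then $B'=HBH^{-1}$ with $H=\operatorname{diag}(h_i)$ and $h_i>0$. This relation is preserved by mutation, and by \eqref{eq:mut} the $c$-vectors of $B'$ are $h_j^{-1}Hc_j$. Hence the maximal green sequences are the same. Their slopes agree after a positive diagonal rescaling of $x$ and $\ell$.
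\end{proof}

\begin{definition}[\cite{FST2}]
Let $\widehat B$ be a skew-symmetric matrix whose index set is partitioned into $E_1,\dots,E_n$. Suppose that in each block $E_i\times E_j$ the entries are all nonnegative or all nonpositive, and every column sums to $b_{ij}$. The diagonal blocks then vanish, so the mutations at the elements of $E_k$ commute. We call $\widehat B$ an \textbf{unfolding} of $B$ if these conditions persist under all sequences of mutations, where $\mu_k$ acts on $\widehat B$ as $\prod_{a\in E_k}\mu_a$.
\end{definition}

For $I\subset[n]$ put $\widehat I=\bigcup_{i\in I}E_i$. Then $\widehat B_{\widehat I}$ is an unfolding of $B_I$. We also define the orthant
\[
O_I=\{\theta : \theta_i\le0\text{ for }i\in I,\ \theta_j\ge0\text{ for }j\notin I\},
\]
and call it \textbf{mixed} if $I\ne\emptyset,[n]$.

\begin{lemma}\label{lem:unfold}
Let $\widehat B$ be an unfolding of $B$. If $O_{\widehat I}$ contains only finitely many $g$-vectors of $\widehat B$, then $O_I$ contains only finitely many $g$-vectors of $B$.
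\end{lemma}
\begin{proof}
Call a matrix balanced if each of its blocks has constant row sums and constant column sums. Products of balanced matrices are balanced, and passing to the $n\times n$ matrix of column sums is multiplicative. By skew-symmetry, $\widehat B$ and its mutations above are balanced.

We claim that the matrices $\widehat C$ and $\widehat G$ of $c$- and $g$-vectors are balanced, and that their column sums form the corresponding matrices $C$ and $G$ for $B$. If this holds in one seed, then all $\widehat c_a$ with $a\in E_k$ have the sign of $c_k$. By \eqref{eq:mut}, mutation at $E_k$ multiplies $\widehat C$ and $\widehat G$ on the right by balanced matrices. Since the entries in a block of the exchange matrix have one sign, the column sums of these matrices give the mutation of $C$ and $G$ at $k$. The claim follows by induction.

The rows of $\widehat G$ indexed by $E_i$ are nonzero and have equal sums, and each has one sign by Theorem \ref{thm:fan}(3). So they all have the same sign. Therefore every $g$-vector $g$ of $B$ arises from a $g$-vector $\widehat g$ of $\widehat B$ by summing over each $E_i$, without cancellation. If $g\in O_I$, then $\widehat g\in O_{\widehat I}$.
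\end{proof}

\section{Orbifolds and their triangulations}\label{sec:orb}

Let $(S,M)$ be a connected oriented marked surface in the sense of \cite{FoST}. Let $T$ be an ideal triangulation, with signed adjacency matrix $B(T)$. A self-folded triangle of $T$ consists of a \textbf{loop} $\lambda$ and a \textbf{radius} $r$, which joins the base of $\lambda$ to the enclosed puncture. In $B(T)$ the rows of $\lambda$ and $r$ are equal, and so are their columns.

\begin{definition}
Let $R$ be a set of punctures, each enclosed by a self-folded triangle of $T$. Partition $T$ into the pairs $\{\lambda,r\}$ belonging to points of $R$, and singletons. Let $B(T,R)$ be the matrix of column sums of the resulting blocks of $B(T)$.
\end{definition}

Equality of the rows and of the columns in a pair is preserved by mutation at the parts of this partition. Hence $B(T)$ is an unfolding of $B(T,R)$; it is the local unfolding of \cite{FST2,FST3}. Regard the points of $R$ as orbifold points and their self-folded triangles as pending arcs. The diagrams of the matrices $B(T,R)$ are then the diagrams of triangulated orbifolds of \cite{FST3}. Type (A) is the case where $S$ is closed and $|M\setminus R|=1$.

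\begin{theorem}[\cite{FST1,FST2,FST3}]\label{thm:FST}
Let $B$ be indecomposable of finite mutation type, with $n\ge3$. Then its diagram is that of some $B(T,R)$, or is mutation equivalent to one of
\begin{gather*}
\mathbb{E}_k,\quad \widetilde{\mathbb{E}}_k,\quad \mathbb{E}_k^{(1,1)}\quad(k=6,7,8),\qquad \mathbb{X}_6,\quad \mathbb{X}_7,\\
\widetilde{\mathbb{G}}_2,\quad \mathbb{F}_4,\quad \widetilde{\mathbb{F}}_4,\quad \mathbb{G}_2^{(*,+)},\quad \mathbb{G}_2^{(*,*)},\quad \mathbb{F}_4^{(*,+)},\quad \mathbb{F}_4^{(*,*)}.
\end{gather*}
If $B$ is skew-symmetric, only the matrices $B(T)$ and the first row are needed.
\end{theorem}

We next recall shear coordinates \cite{FT}. Let $L$ be a non-closed curve of a lamination. Thus $L$ is simple, and each of its ends lies on the boundary or spirals into a puncture. Put $L$ in minimal position with respect to $T$ and orient it. Each time $L$ passes through a triangle it cuts off a corner. It \textbf{turns left} or \textbf{right} according to the side on which this corner lies. The direction of turning changes only finitely often. For $\alpha\in T$, let $s_\alpha(L)$ be the number of crossings with $\alpha$ where the direction changes from left to right, minus the number where it changes from right to left.

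Up to a global sign convention, $s_\alpha(L)$ is the shear coordinate of $L$ at $\alpha$ whenever $\alpha$ is not a radius. The shear coordinate at a radius with loop $\lambda$ is $s_\lambda(L')$, where $L'$ is obtained by reversing the spirals of $L$ at the enclosed puncture. For each end of $L$ this reversal affects at most the last crossing with $\lambda$, so $|s_\lambda(L)-s_\lambda(L')|\le4$. The identification of $g$-vectors with shear coordinates \cite[Proposition 5.2]{Reading} therefore gives the following.

\begin{lemma}\label{lem:shear}
There is a sign $\epsilon$, depending only on conventions, with the following property. For every $g$-vector $g=(g_\alpha)_{\alpha\in T}$ of $B(T)$ there is a curve $L$ as above with $\epsilon g_\alpha=s_\alpha(L)$ for all arcs $\alpha$ that are not radii. Moreover $|g_\lambda-g_r|\le4$ for every self-folded triangle.
\end{lemma}

\section{Finite orthants and the Gluing Lemma}\label{sec:glue}

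In this section $B$ is any skew-symmetrizable matrix, and $[n]=I\sqcup J$ with $I$ and $J$ nonempty.

\begin{definition}
An orthant is \textbf{finite} if it is a union of finitely many chambers.
\end{definition}

\begin{lemma}\label{lem:start}
A maximal green sequence for $B_I$ is a green sequence for $B$. Its last chamber $\sigma_0$ lies in $O_I$. The $c$-vectors of its last seed at the vertices of $I$ are the $-e_i$ with $i\in I$, and $g_j=e_j$ for $j\in J$. If there is no arrow from $J$ to $I$, then $\sigma_0=O_I$.
\end{lemma}
\begin{proof}
The first and third statements follow from the description of mutations inside $I$ in Section \ref{sec:mat}. So $\sigma_0$ satisfies $\theta_i\le0$ for $i\in I$ and contains $e_j$ for $j\in J$. By Theorem \ref{thm:fan}(3) it lies in $O_I$.

Suppose $b_{ij}\le0$ for all $i\in I$ and $j\in J$. As long as $c_j=e_j$, a green vertex $k\in I$ has $d_kb^t_{kj}=\langle c_k,Be_j\rangle\le0$, so mutation at $k$ leaves $c_j$ unchanged. Thus $c_j=e_j$ at the end for all $j\in J$, and $\sigma_0=O_I$.
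\end{proof}

Consider a facet of a chamber contained in an orthant. If its $c$-vector is simple, the facet lies on the boundary of the orthant. Otherwise it meets the interior of the orthant, and by Theorem \ref{thm:fan}(3) the adjacent chamber lies in the same orthant.

\begin{lemma}\label{lem:finite}
The orthant $O_I$ is finite in each of the following cases.
\begin{enumerate}
\item Some nonempty finite set of chambers in $O_I$ is closed under crossing facets with non-simple $c$-vector.
\item $B_I$ has a maximal green sequence, and $O_I$ contains only finitely many $g$-vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), join an interior point of one of the chambers to a generic point of $O_I$. The segment lies in the interior of $O_I$ and avoids the faces of codimension two of our chambers. So it never leaves their union. This union is closed and dense in $O_I$, and hence equals $O_I$.

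In case (2), the set of all chambers in $O_I$ is finite, and it is nonempty by Lemma \ref{lem:start}. So (1) applies.
\end{proof}

\begin{lemma}[Gluing Lemma]\label{lem:glue}
If $O_I$ is finite and both $B_I$ and $B_J$ have property \textup{(L)}, then $B$ has property \textup{(L)}.
\end{lemma}
\begin{proof}
Fix $\ell=(\ell_I,\ell_J)$. Choose maximal green sequences $\mathbf i$ for $B_I$ and $\mathbf j$ for $B_J$ that are linear in the directions $\ell_I$ and $\ell_J$, with vectors $x'\in\R^I$ and $x''\in\R^J$. Our sequence will begin with $\mathbf i$, which leads to the chamber $\sigma_0$ of Lemma \ref{lem:start}.

We first construct the end of the sequence. Let $F=O_I\cap\R^I$. Since $O_I$ is finite, some chamber $\sigma_1\subset O_I$ meets $F$ in a cone of dimension $|I|$. As $F$ is a face of $O_I$, this cone is a face of $\sigma_1$. So exactly $|I|$ of the $g$-vectors of $\sigma_1$ lie in $F$, and they span $\R^I$.

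Take any seed with chamber $\sigma_1$, and let $K$ be the set of vertices whose $g$-vector is not in $F$. For $k\in K$ the vector $c_k$ is orthogonal to $\R^I$, so it is supported on $J$. Its entries have one sign, so $\langle\cdot,c_k\rangle$ has no zero in the interior of $O_I$. Hence $c_k$ is simple, and $c_k=e_j$ for some $j\in J$ because $\sigma_1\subset O_I$. This gives a bijection $K\to J$ that preserves the numbers $d_k$. By Theorem \ref{thm:fan}(2), it identifies the submatrix on $K$ of the current exchange matrix with $B_J$.

We may therefore perform $\mathbf j$ on the vertices of $K$. By \eqref{eq:mut} these mutations are green, with the same $c$-vectors as for $B_J$. The last chamber satisfies $\theta_j\le0$ for $j\in J$. It still contains $\sigma_1\cap F$, and hence a point whose coordinates in $I$ are all negative. So it lies in the negative orthant. No $c$-vector is orthogonal to an interior point of that orthant, so the last chamber equals the negative orthant. In particular, the $g$-vectors of $\sigma_1$ in $F$ are the $-e_i$ with $i\in I$.

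It remains to pass from $\sigma_0$ to $\sigma_1$. Put $x_0=(0,\ell_J)$, so that
\[
x_0-z\ell=(-z\ell_I,\,(1-z)\ell_J).
\]
The point $x_0$ is a positive combination of the $g$-vectors $e_j$, $j\in J$, of $\sigma_0$. Hence the only defining inequalities of $\sigma_0$ that are not strict at $x_0$ are $\theta_i\le0$ for $i\in I$. Likewise, the only defining inequalities of $\sigma_1$ that are not strict at $x_0-\ell$ are $\theta_j\ge0$ for $j\in J$. So there is $\delta\in(0,\tfrac12)$ such that $x=x_0$ satisfies
\begin{enumerate}
\item[(a)] $x-\delta\ell$ is interior to $\sigma_0$, and $x-(1-\delta)\ell$ is interior to $\sigma_1$.
\end{enumerate}
Now take $x=x_0+\eta(x',x'')$ with $\eta>0$. A slope $z$ of $\mathbf i$ becomes $\eta z$, and a slope $z$ of $\mathbf j$ becomes $1+\eta z$. For small $\eta$, condition (a) still holds, and
\begin{enumerate}
\item[(b)] the slopes of $\mathbf i$ increase strictly and are less than $\delta$;
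\item[(c)] the slopes of $\mathbf j$ increase strictly and are greater than $1-\delta$.
\end{enumerate}
These conditions are open in $x$. Since $O_I$ contains finitely many chambers, we may perturb $x$ so that the line $x+\R\ell$ misses all their faces of codimension two.

For $\delta\le z\le1-\delta$ the point $x-z\ell$ stays in the interior of $O_I$. It moves from $\sigma_0$ to $\sigma_1$, crossing finitely many facets one at a time. Suppose it leaves a chamber at time $z$ through the facet with $c$-vector $c$. Then $\langle\ell,c\rangle>0$ and $\langle x-z\ell,c\rangle=0$. So this mutation is green and has slope $z$. The sequence $\mathbf i$, followed by these mutations and then by $\mathbf j$, is a maximal green sequence with strictly increasing slopes.
\end{proof}

A matrix of rank one has property (L). By Lemmas \ref{lem:start} and \ref{lem:glue}, so does every matrix of rank two, and so does every direct sum of matrices with property (L). Here and below, the rank of an exchange matrix means its size.

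\section{Construction of linear maximal green sequences for orbifolds}\label{sec:constr}

We keep the notation of Section \ref{sec:orb}. To find a finite orthant we construct a linear function that is bounded above on all $g$-vectors.

\begin{definition}
A \textbf{height function} $h$ assigns a real number to each end of each arc of $T$. It must be constant around each puncture, and weakly decreasing in counterclockwise order at each marked point on the boundary. We write $\varphi(\alpha)$ for the sum of the heights of the two ends of $\alpha$.
\end{definition}

\begin{lemma}\label{lem:turn}
For every height function and every non-closed curve $L$ of a lamination,
\[
\sum_{\alpha\in T}\varphi(\alpha)s_\alpha(L)\le2\max|h|.
\]
\end{lemma}
\begin{proof}
Cut $L$ at the crossings where the direction of turning changes. Each piece winds around a single marked point. At a cut on $\alpha$, the two adjacent pieces wind around the two different ends of $\alpha$. Split the contribution $\pm\varphi(\alpha)$ of this cut between them, giving each piece the signed height of its own end.

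Consider a piece other than the first and the last. If it turns left, it runs counterclockwise from a cut of sign $-$ to a cut of sign $+$. If it turns right, it runs clockwise from a cut of sign $+$ to a cut of sign $-$. In both cases it receives $h(e^+)-h(e^-)$, where the end $e^+$ is reached from the end $e^-$ by moving counterclockwise. This is at most $0$. The first and the last piece each receive at most $\max|h|$.
\end{proof}

\begin{lemma}\label{lem:orborth}
Suppose that $B(T,R)$ has rank $n\ge2$, and that $S$ has boundary or $|M\setminus R|\ge2$. Then some mixed orthant contains only finitely many $g$-vectors of $B(T,R)$.
\end{lemma}
\begin{proof}
The inner end of a radius $r$ is the only end at its puncture, so its height can be chosen freely. We always choose it last, so that $\varphi(r)=0$. Suppose $w\in\R^T$ satisfies $w_\lambda+w_r=\varphi(\lambda)$ for each self-folded triangle, and $w_\alpha=\varphi(\alpha)$ for all other arcs. By Lemmas \ref{lem:shear} and \ref{lem:turn}, the function $\epsilon\sum_\alpha w_\alpha g_\alpha$ is bounded above on the $g$-vectors of $B(T)$.

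It suffices to find such a $w$ with no zero entry, with entries of both signs, and with $w_\lambda=w_r$ at the points of $R$. Indeed, the set $\{\alpha:\epsilon w_\alpha<0\}$ then has the form $\widehat I$ with $O_I$ mixed. On $O_{\widehat I}$ our function equals $\sum|w_\alpha||g_\alpha|$. So $O_{\widehat I}$ contains finitely many $g$-vectors, and Lemma \ref{lem:unfold} applies.

Suppose first that some self-folded triangle encloses a puncture outside $R$. Give height $1$ to all ends other than the inner ends of radii. Put $(w_\lambda,w_r)=(3,-1)$ for this triangle and $(w_\lambda,w_r)=(1,1)$ for all others. This $w$ is as required.

Now suppose that every self-folded triangle encloses a point of $R$. Then exactly $n$ arcs are not radii. It is enough to find a height function for which $\varphi$ is not constant on these arcs. After subtracting a suitable constant from $h$, the values of $\varphi$ on them are nonzero and of both signs, and we put $w_\lambda=w_r=\varphi(\lambda)/2$.

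If $S$ has boundary, choose a boundary marked point at which some arc ends. Give height $1$ to the first end there in counterclockwise order, and height $0$ to the other ends. This first end does not belong to a radius. So $\varphi$ is $1$ on one of our $n\ge2$ arcs and $0$ on the others.

If $S$ is closed, choose distinct $P,P'\in M\setminus R$. Give height $1$ to the ends at $P$ and height $0$ to the other ends. Some triangle at $P$ is not self-folded, and none of its sides is a radius. If $\varphi$ were constant on the arcs other than radii, the three vertices of this triangle would have equal height, and the constant would be $2$. But some arc at $P'$ is not a radius, and it has $\varphi\le1$.
\end{proof}

\begin{example}
Let $T$ be a triangulation of a closed surface without self-folded triangles, and let $P$ be a puncture that misses some arc. Take height $\frac34$ at $P$ and $-\frac14$ elsewhere. The proof then splits $T$ into the arcs incident to $P$ and the remaining arcs.
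\end{example}

\begin{theorem}\label{thm:orb}
If $S$ has boundary or $|M\setminus R|\ge2$, then $B(T,R)$ has property \textup{(L)}.
\end{theorem}
\begin{proof}
We use induction on the rank $n$ of $B=B(T,R)$, and may assume $n\ge2$. Let $\emptyset\neq K\subsetneq[n]$. If $\widehat K$ contains just one side of a self-folded triangle, we may assume that this side is the loop, since the two sides have equal rows and columns. Cut $S$ along the arcs outside $\widehat K$, and discard the components that contain no arc. This exhibits $B_K$ as a direct sum of matrices $B(T',R')$ of surfaces with nonempty boundary. By induction $B_K$ has property (L).

Lemmas \ref{lem:orborth} and \ref{lem:finite}(2) now give a finite mixed orthant, and the Gluing Lemma completes the proof.
\end{proof}

\section{Exceptional matrices of finite mutation type}\label{sec:exc}

\subsection{Tubular matrices and their foldings}
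A skew-symmetric matrix is \textbf{tubular} if it has mutation type $\mathbb{D}_4^{(1,1)}$ (the sphere with four punctures), $\mathbb{E}_6^{(1,1)}$, $\mathbb{E}_7^{(1,1)}$ or $\mathbb{E}_8^{(1,1)}$.

\begin{definition}
Let $\mathcal{T}$ be the class of matrices $B$ such that either
\begin{enumerate}
\item $B$ has an unfolding that is a proper principal submatrix of a tubular matrix; or
\item $B$ has a tubular unfolding, and $n\ge4$.
\end{enumerate}
The trivial unfolding $\widehat B=B$ is allowed.
\end{definition}

This class is closed under mutation and under taking principal submatrices. The diagrams $\mathbb{G}_2^{(*,+)},\mathbb{G}_2^{(*,*)},\mathbb{F}_4^{(*,+)},\mathbb{F}_4^{(*,*)}$ have four or six vertices, and each is the diagram of a matrix with a tubular unfolding \cite[Section 6]{FST2}. The finite and affine diagrams in Theorem \ref{thm:FST} arise from these and from the $\mathbb{E}_k^{(1,1)}$ by deleting vertices. So every exceptional diagram not of type $\mathbb{X}_6$ or $\mathbb{X}_7$ is the diagram of a matrix in $\mathcal{T}$.

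We recall the categorical model for tubular matrices. Consider coherent sheaves on a complex weighted projective line with weights $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and let $p$ be the largest weight. The bounded derived category $\cD$ has Serre functor $\tau[1]$ and Euler form $\chi$. Put $v=(\operatorname{rank},\deg)\colon K_0(\cD)\to\Z^2$ and $\Delta(u,u')=\det(u,u')/p$. The following facts are from \cite{GL,LM}.
\begin{itemize}
\item The map $v$ is $\tau$-invariant, and is nonzero on nonzero sheaves.
\item Every indecomposable object of $\cD$ is a shift of a semistable sheaf. The semistable sheaves of a given slope are closed under kernels and cokernels, and only finitely many of them are exceptional.
\item We have $\sum_{j=0}^{p-1}\chi(\tau^jX,Y)=p\,\Delta(v(X),v(Y))$. The quadratic form $\chi(y,y)$ is positive semidefinite, and its radical consists of the $\tau$-invariant classes.
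\end{itemize}

For an indecomposable sheaf $X$, define the \textbf{phase} $\psi(X)\in(-\frac12,\frac12]$ by requiring that $v(X)$ has argument $\pi\psi(X)$. Put $\psi(X[j])=\psi(X)+j$. Semistability and Serre duality give, for indecomposable objects,
\begin{equation}\label{eq:phase}
\Hom_\cD(X,Y)\ne0\quad\Longrightarrow\quad\psi(X)\le\psi(Y)\le\psi(X)+1.
\end{equation}
Fix an indecomposable $Y$, and let $N$ range over the shifts of exceptional sheaves. The linear forms $\chi(Y,\cdot)$ and $\Delta(v(Y),v(\cdot))$ agree on the radical. Since $\chi(N,N)=1$, the classes of the $N$ take finitely many values modulo the radical. With \eqref{eq:phase} this gives
\begin{equation}\label{eq:hom}
\dim\Hom_\cD(Y,N)=[\Delta(v(Y),v(N))]_++O(1)\qquad\text{if }0<|\psi(N)-\psi(Y)|<1.
\end{equation}
Here and below, $O(1)$ is bounded independently of $N$.

The cluster category $\cC=\cD/\tau^{-1}[1]$ is triangulated and $2$-Calabi--Yau, and the projection $\cD\to\cC$ is a triangle functor. Its indecomposable rigid objects are the exceptional sheaves. Its cluster-tilting objects are the tilting sheaves; their quivers have no loops or $2$-cycles, and their mutation agrees with matrix mutation \cite{BKL}. Every tubular matrix is the exchange matrix of a cluster-tilting object $U=\bigoplus_aU_a$ in such a category \cite{BG}. The four tubular classes are closed under changing the sign of the matrix, so this holds for either sign convention. By \eqref{eq:phase} and \eqref{eq:hom},
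\begin{equation}\label{eq:homC}
\dim\Hom_\cC(Y,N)=|\Delta(v(Y),v(N))|+O(1).
\end{equation}

For an exceptional sheaf $N$, take a triangle $U^1\to U^0\to N\to U^1[1]$ in $\cC$, where $U^0\to N$ is a minimal right $\operatorname{add}U$-approximation. The \textbf{index} of $N$ is $g(N)=[U^0]-[U^1]$. We write $g_a(N)$ for its coordinates in the basis $[U_a]$. We use three facts from \cite{DK,FK}.
\begin{itemize}
\item $U^0$ and $U^1$ have no common summand.
\item Replacing $U$ by its mutation at $a$ changes the sign of $g_a(N)$.
\item The $g$-vectors of a seed are the indices of the summands of the corresponding cluster-tilting object.
\end{itemize}

The next lemma says that, asymptotically, the signs of $g$-vectors are those of binary quadratic forms.

\begin{lemma}\label{lem:quad}
For each vertex $a$ there are a continuous function $\gamma_a\colon\R^2\to\R$, with $\gamma_a(\kappa q)=|\kappa|\gamma_a(q)$ for $\kappa\in\R$, and a quadratic form $f_a$ on $\R^2$, such that
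\[
g_a(N)=\gamma_a(v(N))+O(1),\qquad \sgn\gamma_a=\sgn f_a,\qquad\gamma_a(v(U_a))=0.
\]
\end{lemma}
\begin{proof}
Let $U_a^*$ be the summand that replaces $U_a$ under mutation. The space $\Hom_\cC(U_a^*,U_a[1])$ is one-dimensional. So the exchange triangle starting at $U_a$ is the image of a non-split triangle
\[
X\to Y\to Z\to X[1]
\]
in $\cD$, where $X$ lifts $U_a$ and $Z$ lifts $U_a^*$. By \eqref{eq:phase}, the number $\omega=\psi(Z)-\psi(X)$ lies in $[0,1]$. Write $Y=\bigoplus Y_i$ with $Y_i$ indecomposable. The triangle is non-split and $X,Z$ are indecomposable, so all components $X\to Y_i$ and $Y_i\to Z$ are nonzero. Thus $\psi(X)\le\psi(Y_i)\le\psi(Z)$. Put $u=v(X)$, $u'=v(Z)$ and $v_i=v(Y_i)$, so that $\sum v_i=u+u'$.

The number $[g_a(N)]_+$ is the multiplicity of $U_a$ in $U^0$. The map $X\to Y$ becomes the minimal left $\operatorname{add}(U/U_a)$-approximation in $\cC$, and there are no loops. So this multiplicity is the dimension of the cokernel of $\Hom_\cC(Y,N)\to\Hom_\cC(X,N)$. We may ignore the finitely many $N$ whose phase agrees modulo $\Z$ with that of $X$, $Z$ or some $Y_i$. Lift $N$ so that $\psi(X)<\psi(N)<\psi(X)+1$; this changes $v(N)$ at most by a sign. No other lift receives a nonzero map from $X$. So the cokernel is that of the middle map in the exact sequence
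\[
\Hom_\cD(Z,N)\to\Hom_\cD(Y,N)\to\Hom_\cD(X,N)\to\Hom_\cD(Z[-1],N).
\]
If $\psi(N)>\psi(Z)$, the last term vanishes, and $[g_a(N)]_+=0$. If $\psi(N)<\psi(Z)$, the first term vanishes, and \eqref{eq:hom} gives
\begin{equation}\label{eq:gplus}
[g_a(N)]_+=\Delta(u,v(N))-\sum_i[\Delta(v_i,v(N))]_++O(1).
\end{equation}

To compute $[-g_a(N)]_+$ we apply the same argument to the mutation of $U$ at $a$. By Serre duality $\Hom_\cD(X,\tau Z)\neq0$, so the relevant triangle has end terms $\tau Z[-1]$ and $X$. Thus $(u,u',\omega)$ is replaced by $(-u',u,1-\omega)$.

Suppose $\omega=1$. Then the numbers $\Delta(u,v_i)\ge0$ have sum $\Delta(u,u+u')=0$, so every $v_i$ is a multiple of $u$. By \eqref{eq:gplus}, $[g_a(N)]_+$ is a constant multiple of $|\Delta(u,v(N))|$ up to $O(1)$. For $\omega=0$ the same holds with constant $0$. In both cases this applies equally to $[-g_a(N)]_+$. So we can take $\gamma_a(q)=\kappa|\Delta(u,q)|$ and $f_a(q)=\kappa\Delta(u,q)^2$ for some $\kappa\in\R$.

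Suppose $0<\omega<1$. Then $\Delta(u,u')>0$, and $v_i=\xi_iu+\xi_i'u'$ with $\xi_i,\xi_i'\ge0$ and $\sum\xi_i=\sum\xi_i'=1$. Define
\[
\gamma^+\bigl(\pm(yu+y'u')\bigr)=\Delta(u,u')\sum_i\min(\xi_iy',\xi_i'y)\qquad(y,y'\ge0),
\]
and $\gamma^+=0$ elsewhere. This function is continuous, and \eqref{eq:gplus} shows that $[g_a(N)]_+=\gamma^+(v(N))+O(1)$.

We claim that $\xi_i\xi_i'>0$ for some $i$. Otherwise $Y=Y'\oplus Y''$, where $Y'$ has phase $\psi(X)$, $Y''$ has phase $\psi(Z)$, and $v(Y'')=v(Z)$. After a shift, $Y''\to Z$ is a map of semistable sheaves of the same slope. The inclusion of its kernel into $Y$ factors through $X$, so the kernel is zero by \eqref{eq:phase}. The cokernel then has $v=0$, so it is zero too. Hence the triangle splits, a contradiction.

Put $f_a(q)=\Delta(u,q)\Delta(q,u')$, so that $f_a(yu+y'u')=\Delta(u,u')^2yy'$. By the claim, $\gamma^+$ is positive exactly where $f_a>0$. The function $\gamma^-$ obtained in the same way from $(-u',u,1-\omega)$ is positive exactly where $f_a<0$. Take $\gamma_a=\gamma^+-\gamma^-$.
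\end{proof}

\begin{lemma}\label{lem:tuborth}
If $B\in\mathcal{T}$ has rank $n\ge2$, then some mixed orthant contains only finitely many $g$-vectors of $B$.
\end{lemma}
\begin{proof}
Let the unfolding $\widehat B$ be the submatrix, on a set $K=E_1\sqcup\dots\sqcup E_n$, of the exchange matrix of $U$. By Lemma \ref{lem:unfold}, it suffices to find $\emptyset\ne I\subsetneq[n]$ such that $O_{\widehat I}$ contains finitely many $g$-vectors of $\widehat B$.

Along any sequence of distinct exceptional sheaves, $|v(N)|\to\infty$. On a subsequence, $v(N)/|v(N)|$ tends to a unit vector $q$, which we call a limit direction. By Lemma \ref{lem:quad}, $g(N)/|v(N)|$ then tends to $\gamma(q)=(\gamma_a(q))_a$. This vector has a positive entry. Indeed, the $v(U_a)$ span $\R^2$, so by \eqref{eq:homC} there are constants $\kappa,\kappa'>0$ with
\[
\kappa|v(N)|-O(1)\le\dim\Hom_\cC(U,N)\le\dim\Hom_\cC(U,U^0)\le\kappa'\sum_a[g_a(N)]_+.
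\]

Suppose first that $K$ is a proper subset of the vertices. Every $g$-vector of $\widehat B$ is the restriction to $K$ of some $g(N)$ with $\Hom_\cC(U_b[-1],N)=0$ for all $b\notin K$. If there are finitely many such $N$, any $I$ will do. Otherwise \eqref{eq:homC} shows that each of their limit directions $q$ is parallel to $v(U_b)$ for all $b\notin K$. So $\gamma(q)$ is the same for all these $q$, and it vanishes outside $K$. Hence it has a positive entry in some $E_i$. For $I=\{i\}$, infinitely many $g$-vectors in $O_{\widehat I}$ would force this entry to be at most $0$. So $I$ is as required.

Suppose now that $K$ contains all vertices, so $n\ge4$. Consider the linear map
\[
\Phi(w)=\sum_{i=1}^nw_i\sum_{a\in E_i}f_a
\]
from $\R^n$ to the three-dimensional space of binary quadratic forms. We claim that $\Phi(w)$ is negative semidefinite for some $w$ that has both a positive and a nonpositive entry. If $\ker\Phi$ contains a nonzero vector that is neither strictly positive nor strictly negative, take it or its negative. Otherwise $\ker\Phi$ is a line spanned by a strictly positive vector, so $n=4$ and $\Phi$ is surjective. Take a preimage of a negative definite form, and add an element of $\ker\Phi$ so that the smallest entry becomes $0$. This proves the claim.

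Let $I=\{i:w_i\le0\}$. If $O_{\widehat I}$ contained infinitely many $g$-vectors, some limit direction would satisfy $\gamma(q)\in O_{\widehat I}$. Then $w_if_a(q)\ge0$ for all $i$ and all $a\in E_i$. The sum of these numbers is $\Phi(w)(q)\le0$, so they all vanish. Thus $\gamma_a(q)=0$ for $a\notin\widehat I$. So $\gamma(q)$ has no positive entry, a contradiction.
\end{proof}

\begin{theorem}\label{thm:tub}
Every matrix in $\mathcal{T}$ has property \textup{(L)}.
\end{theorem}
\begin{proof}
We may assume $n\ge2$. By induction on the rank, all proper principal submatrices have property (L). Apply Lemma \ref{lem:tuborth}, Lemma \ref{lem:finite}(2) and the Gluing Lemma.
\end{proof}

\subsection{The class of $\mathbb{X}_6$}
Up to isomorphism this class has five quivers \cite{DO}. They are $Q_1$, $Q_1^{\op}$, $Q_2$, $Q_2^{\op}$ and $Q_3$, where $Q_2=\mu_6(Q_1)$ and $Q_3=\mu_5(Q_2)$:
\begin{align*}
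Q_1:&\quad 6\to1\rightrightarrows2\to6,\qquad 6\to3\rightrightarrows4\to6,\qquad 5\to6;\\
Q_2:&\quad 1\to2\to3\to4\to1,\qquad \{1,3\}\to6\to\{2,4,5\},\qquad 5\to\{1,3\};\\
Q_3:&\quad 1\to2\to3\to4\to1,\qquad \{1,3\}\to5\to6\to\{2,4\}.
\end{align*}

\begin{theorem}\label{thm:x6}
Every quiver of type $\mathbb{X}_6$ has property \textup{(L)}.
\end{theorem}
\begin{proof}
A component of a proper full subquiver has finite mutation type and at most five vertices. By Theorem \ref{thm:FST} it has rank at most two or comes from a surface. A once-punctured closed surface with at most five arcs is a torus. Its quiver has three double arrows, so it does not occur. By Theorem \ref{thm:orb}, all proper full subquivers have property (L). By the Gluing Lemma it remains to find a finite mixed orthant for each of the five quivers.

Vertex $5$ is a source of $Q_1$ and a sink of $Q_1^{\op}$. So Lemma \ref{lem:start} applies, with $I=\{5\}$ and $J=\{5\}$ respectively. For the other three quivers we use Lemma \ref{lem:finite}(1). By \eqref{eq:mut}, a green mutation at $k$ adds $c_k$ to $c_j$ once for each arrow $j\to k$. The table lists green sequences together with all non-simple $c$-vectors of the resulting seeds. We write $e_{56}$ for $e_5+e_6$, and so on.
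\[
\begin{array}{c|c|l|l}
\text{quiver}&I&\text{sequence}&\text{non-simple $c$-vectors}\\\hline
Q_2&\{5\}&(5)&c_6=e_{56}\\
&&(5,6)&c_6=-e_{56}\\\hline
Q_2^{\op}&\{2\}&(2)&c_3=e_{23}\\
&&(2,3)&c_3=-e_{23},\ c_4=e_{234}\\
&&(2,3,4)&c_4=-e_{234}\\\hline
Q_3&\{6\}&(6)&c_5=e_{56}\\
&&(6,5)&c_1=e_{156},\ c_3=e_{356},\ c_5=-e_{56}\\
&&(6,5,1)&c_1=-e_{156},\ c_3=e_{356}\\
&&(6,5,3)&c_1=e_{156},\ c_3=-e_{356}\\
&&(6,5,1,3)&c_1=-e_{156},\ c_3=-e_{356},\ c_5=e_{1356}\\
&&(6,5,1,3,5)&c_5=-e_{1356}
\end{array}
\]
For each quiver the first chamber lies in $O_I$ by Lemma \ref{lem:start}. The others are reached from it through facets with non-simple $c$-vector, so they also lie in $O_I$. In $\mu_5\mu_6(Q_3)$ the vertices $1$ and $3$ are not adjacent, so their mutations commute. Hence each of the three lists is closed under mutation at non-simple $c$-vectors.
\end{proof}

We can now prove Theorem \ref{thm:main}.

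\begin{theorem}\label{thm:class}
Let $B$ be indecomposable of finite mutation type. If $B$ is of type \textup{(A)} or \textup{(B)}, it has no maximal green sequence. Otherwise it has property \textup{(L)}.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:diagram} only the diagram matters. The first statement is proved in \cite{Ladkani,Tsang} for type (A) and in \cite{Seven} for type (B). For the second, rank at most two was treated at the end of Section \ref{sec:glue}. By Theorem \ref{thm:FST}, the remaining diagrams are covered by Theorems \ref{thm:orb}, \ref{thm:tub} and \ref{thm:x6}.
\end{proof}

\section{Matrices of infinite mutation type}\label{sec:inf}

We use the following result of Cao and Li, which they call the enough $g$-pairs property.

\begin{theorem}[\cite{CL2}]\label{thm:proj}
Let $B$ be skew-symmetrizable and let $K\subset[n]$. The coordinate projection $\R^n\to\R^K$ maps every chamber of $B$ into a chamber of $B_K$.
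\end{theorem}

For quivers, the next lemma is due to Muller \cite{Muller}.

\begin{lemma}\label{lem:triangle}
If the diagram of $B$ contains an oriented triangle with all weights at least $4$, then $B$ has no maximal green sequence.
\end{lemma}
\begin{proof}
Suppose there is a maximal green sequence. The sign of $\theta_j$ on the current chamber changes only at a mutation with $c$-vector $e_j$, and then from positive to negative. So it changes exactly once.

Let $j\to i$ be an arrow of weight at least $4$. The chambers of $B_{\{i,j\}}$ form a doubly infinite chain, in which only neighbors share a nonzero vector. The positive quadrant, the quadrant $\{\theta_j\le0\le\theta_i\}$ and the negative quadrant are consecutive members of this chain. Consecutive chambers of our sequence share a facet, whose projection to $\R^{\{i,j\}}$ is nonzero. By Theorem \ref{thm:proj} they project into equal or neighboring chambers of the chain. So one of them projects into $\{\theta_j\le0\le\theta_i\}$, and $\theta_j$ changes sign before $\theta_i$. This cannot hold for all three arrows of an oriented triangle.
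\end{proof}

\begin{lemma}\label{lem:infinite}
If $B$ is indecomposable of infinite mutation type, then some matrix in $\mut(B)$ has no maximal green sequence.
\end{lemma}
\begin{proof}
We have $n\ge3$, and the weights in $\mut(B)$ are unbounded. After mutating, we may assume that some arrow $i\to j$ has weight $\rho^2$ with $\rho>2$. Choose a third vertex $k$ adjacent to $i$ or $j$. Let $y_0$ and $y_{-1}$ be the square roots of the weights of $j\to k$ and $k\to i$. We take them with a negative sign if the arrow is reversed, and equal to zero if it is absent. They are not both zero.

Signed square roots of weights obey the usual rule of matrix mutation. So mutating at $j$ and interchanging the names $i$ and $j$ preserves $\rho$, and replaces $(y_{-1},y_0)$ by $(y_0,\rho[y_0]_+-y_{-1})$. This step is invertible. We obtain a nonzero sequence $(y_m)_{m\in\Z}$ with
\[
y_{m-1}+y_{m+1}=\rho\,[y_m]_+,
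\]
all of whose consecutive pairs occur in $\mut(B)$. Some $y_m$ is positive, since otherwise the recurrence forces all terms to vanish. As $\rho>2$, one of its neighbors is larger, say $y_{m+1}>y_m$. By induction $y_{s+1}\ge(\rho-1)y_s$ for all $s>m$. So two consecutive terms are at least $2$, and Lemma \ref{lem:triangle} applies.
\end{proof}

\begin{theorem}\label{thm:conv}
Conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{thm:main2} are equivalent.
\end{theorem}
\begin{proof}
Condition (3) is invariant under mutation, so it implies (2) by Theorem \ref{thm:class}. Clearly (2) implies (1). Finally, (1) implies (3) by Lemma \ref{lem:infinite} and Theorem \ref{thm:class}.
\end{proof}

\end{document}
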